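\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\title{Hyperideal circle patterns on spherical cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize by linear inequalities the intersection angles and singular curvatures of hyperideal circle patterns on convex spherical cone surfaces with at least three cone points. We show that these data determine both the pattern and the metric. This answers, for such metrics, a question of Schlenker, who treated the Euclidean and hyperbolic cases. Convexity cannot be dropped: uniqueness can fail when a single cone angle slightly exceeds $2\pi$. We also prove an existence theorem in every genus, for curvatures of either sign, when the area is less than $2\pi$.
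\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Motivations}

\paragraph{Hyperideal circle patterns.}
Place finitely many disjoint disks on a surface of constant curvature, allowing cone points at their centers. Each cell of the associated weighted Delaunay decomposition carries a circle orthogonal to the disks at its vertices. These circles form a hyperideal circle pattern. Schlenker \cite{Sch} proved that, on Euclidean and hyperbolic surfaces, the pattern and the metric are determined by the combinatorics, the intersection angles and the singular curvatures. He also described the possible data by linear inequalities. Other approaches are due to Springborn \cite{Spr} and Dimitrov \cite{Dim}. On the round sphere the corresponding results are those of Rivin \cite{Riv} and of Bao and Bonahon \cite{BB}.

\paragraph{The spherical problem.}
The last paragraph of \cite{Sch} asks for a version for spherical cone metrics. The obstacle is that the volume functional is no longer concave. Later work has dealt with neighboring problems. Nie \cite{Nie} restored convexity for ideal patterns by prescribing the total geodesic curvatures of the circles, which leaves the cone angles at their centers free. Izmestiev, Prosanov and Wu \cite{IPW} prescribed positive singular curvatures in a discrete conformal class defined by vertex scaling, and Liu and Xu \cite{LX} allowed some negative curvatures in that setting; see also \cite{BL}. There one fixes the induced metric of a hyperbolic polyhedral surface, whereas Schlenker's question concerns its dihedral angles. We know of no earlier answer to it.

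\subsection{Definitions}

Let $\Sigma$ be a closed orientable surface and $\Gamma$ the 1-skeleton of a cellular decomposition of $\Sigma$, with vertices $V$, edges $E$ and faces $F$. All vertices have degree at least $3$. Loops and multiple edges are allowed, and incidences are counted with multiplicity. We put $W=V\cup F$, and use the letters $i,j$ for vertices, $f,g$ for faces and $v,w$ for elements of $W$.

\paragraph{Spherical patterns.}
We use the local form of the definition, as in \cite{Spr,Dim}.

\begin{df}
A {\bf decorated polygon} is a convex polygon $P$ in an open hemisphere of $S^2$, together with pairwise disjoint closed disks of radii in $[0,\pi)$ centered at its vertices, and a circle $C$ of radius in $(0,\pi/2)$ orthogonal to their boundaries. A disk of radius $0$ is required to lie on $C$. Each edge of $P$ cuts off an arc of $C$, on the side opposite to $P$; we call $\omega\in(0,\pi)$ the angle between the edge and this arc.
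\end{df}

\begin{df}
A {\bf pattern} with incidence graph $\Gamma$ is a spherical cone metric on $\Sigma$ obtained by gluing decorated polygons $P_i$, $i\in V$, according to the decomposition dual to $\Gamma$. We require that identified vertices carry the same radius, and that
$$\theta_e:=\pi-\omega_{e,i}-\omega_{e,j}>0$$
for every edge $e=ij$. The number $\theta_e$ is the {\bf intersection angle} of the {\bf principal circles} $C_i$ and $C_j$. The vertex $c_f$ corresponding to $f\in F$ is the center of the {\bf dual disk} $D_f$, and its cone angle is written $2\pi-\kappa_f$.
\end{df}

Patterns are considered up to isometries respecting the labelled decomposition. By Gauss--Bonnet their area is
$$\cA=2\pi\chi(\Sigma)-\sum_{f\in F}\kappa_f~.$$
We call a metric or a pattern {\bf convex} if $\Sigma$ is a sphere, all $\kappa_f\geq0$, and at least three are positive. In this case the bound $\pi/2$ on the principal radii is no restriction, because every larger disk contains a cone point (Section \ref{ss:convex}). A dual disk may well exceed a hemisphere, for instance on the double of a long thin triangle.

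\paragraph{Admissible sets.}
Let $\Gamma^s$ be the triangulation with vertex set $W$ obtained by coning each face of $\Gamma$ from an interior point. Extend $\theta$ by $\pi/2$ on the new edges and $\kappa$ by $0$ on $V$. For $A\subset W$ and a triangle $T$, let $\theta_T(A)$ be $0$ if $T$ has no vertex in $A$, the value of $\theta$ on the opposite edge if it has exactly one, and $\pi$ otherwise. Set
$$L(A)=\sum_T\theta_T(A)-\sum_{v\in A}(2\pi-\kappa_v)~.$$
This is additive over the connected components of $A$ in $\Gamma^s$. If $A\subset V$ then $L(A)=\pi\sum_{i\in A}(\deg i-2)$. For a single face, $L(f)=\sum_{e\subset\partial f}\theta_e+\kappa_f-2\pi$.

\begin{df}
A set $A\subset W$ is {\bf admissible} if it is non-empty, connected in $\Gamma^s$, and different from $W$. It {\bf misses} the face $f$ if $f$ is neither in $A$ nor adjacent to $A$.
\end{df}

Let $\Omega$ be the union of the open stars of the elements of $A$. Counting cells gives $\chi(\Omega)=|A|-t/2$, where $t$ is the number of triangles with at least two vertices in $A$. Hence
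\begin{equation}\label{eq:L}
L(A)=\sum_{e\in E,\ e\subset\partial\Omega}\theta_e+m(\Omega)\pi+\kappa(A)-2\pi\chi(\Omega)~,
\end{equation}
where $\kappa(A)=\sum_{v\in A}\kappa_v$ and $2m(\Omega)$ is the number of boundary edges not in $E$. So $L(A)\geq0$ is the inequality of \cite{Sch} for the domain $\Omega$. The restriction to unions of stars comes from \cite{Dim}.

\subsection{Main results}

\paragraph{Convex metrics.}

\begin{thm}\label{tm:main}
Let $\Sigma$ be the sphere, let $\theta:E\to(0,\pi)$, and let $\kappa:F\to[0,2\pi)$ be positive on at least three faces. There is a pattern with incidence graph $\Gamma$, intersection angles $\theta$ and singular curvatures $\kappa$ if and only if:
\begin{enumerate}
\item $\sum_f\kappa_f<4\pi$, and $\kappa_f<\sum_{g\neq f}\kappa_g$ for every face $f$;
\item $L(A)\geq0$ for every admissible set $A$ which misses a face, and $L(A)>0$ if moreover $A$ is not a single face.
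\end{enumerate}
The pattern, including its metric, is then unique. The disk $D_f$ is a point exactly when $L(f)=0$.
\end{thm}

In particular the theorem covers ideal (Delaunay) patterns. Condition (1) is the one found by Troyanov \cite{Tro} and by Luo and Tian \cite{LT} in the smooth problem. It can be rewritten as $0<\cA<2(2\pi-\kappa_f)$ for all $f$.

\paragraph{Curvatures of either sign.}
Without convexity there is still an existence theorem, in any genus. Its bound on the area is the one which appears, for vertex scalings on the sphere, in \cite{LX}.

\begin{thm}\label{tm:exist}
Let $\Sigma$ be a closed orientable surface, $\theta:E\to(0,\pi)$ and $\kappa:F\to(-\infty,2\pi)$. Suppose that:
\begin{enumerate}
\item $0<\cA<2\pi$, and $\cA<2(2\pi-\kappa_f)$ for every face $f$;
\item $L(A)\geq0$ for every admissible set $A$, and $L(A)>0$ if $A$ is not a single face.
\end{enumerate}
Then there is a pattern with incidence graph $\Gamma$ and data $(\theta,\kappa)$.
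\end{thm}

Uniqueness, on the other hand, is lost as soon as one negative curvature is allowed.

\begin{thm}\label{tm:counter}
For every $\eps>0$ there are a graph $\Gamma$ on the sphere and data $(\theta,\kappa)$, satisfying conditions (1) and (2) of Theorem \ref{tm:main}, which are realized by two different patterns. Exactly one curvature is negative, and it is larger than $-\eps\sum_f\kappa_f$.
\end{thm}

\section{Outline of the proof}

\paragraph{A deformation method.}
As in \cite{Sch}, we show that the conditions are necessary, that patterns are infinitesimally rigid, and that they cannot degenerate while the conditions hold. We then count the patterns with given data by increasing $\kappa$ until the metric becomes Euclidean.

\paragraph{Necessity.}
The area term in the Gauss--Bonnet formula now has the wrong sign. We apply instead a stereographic projection to each polygon separately, and compare neighboring projections by Toponogov's theorem. This produces an angle system of the kind used in \cite{BS,Spr}.

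\paragraph{Rigidity.}
The derivative of the cone angles with respect to the radii is a mixed volume form. When no dual disk exceeds a hemisphere, its non-degeneracy follows from the Alexandrov--Fenchel argument of Bobenko and Izmestiev \cite{BI}, also used in \cite{IPW}; compare the rigidity theorems for cone-manifolds in \cite{MM,Wei}. A large dual disk gives a negative support number, and that argument fails. We then compare the form with the Hessian of the volume of an actual convex body in the Euclidean cone over the surface, and apply the Brunn--Minkowski inequality in that cone. For the relation between this inequality and boundary Hessians on smooth manifolds, see \cite{KM}.

\section{Some spherical geometry}

\subsection{Convex cone metrics}\label{ss:convex}

We write $\lambda_N(x)=N\cdot x$ and call such functions linear. A function $u$ on a spherical cone surface is called convex if $u''+u\geq0$ along geodesics. Equivalently, its homogeneous extension to the Euclidean cone over the surface is convex. Along a geodesic of length at most $\pi$, a convex function stays above any linear function which supports it at the starting point.

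Let $S$ be a convex metric. It is an Alexandrov space of curvature at least $1$, and we use the following classical facts \cite{Ale,BBI}.
\begin{itemize}
\item[(F1)] $S$ is isometric to the boundary of a convex polytope in $S^3$, possibly a doubled polygon, whose vertices are the cone points. Having at least three vertices, the polytope is not a suspension, so it lies in an open hemisphere and is the convex hull of its vertices. A point of a face is a non-negative combination of the vertices of that face, so it has positive scalar product with one of them. Hence every point of $S$ is at distance less than $\pi/2$ from a cone point.
\item[(F2)] $S$ has diameter less than $\pi$, since it is not a suspension. By volume comparison its area is less than twice the cone angle at any point.
\item[(F3)] For $p\in S$ the function $\beta_p=\cos d(p,\cdot)$ is convex (Toponogov). Near a smooth point $x$ it is the maximum of finitely many functions $\lambda_N$, where $N$ is the endpoint of the development of a shortest geodesic from $x$ to $p$.
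\end{itemize}

\subsection{Radii as coordinates}\label{ss:coord}

For $v\in W$ let $D_v$, $C_v$, $c_v$, $r_v$ be the corresponding closed disk, its boundary, its center and its radius. Put $h_v=\cos r_v$, $s_v=\sin r_v$ and $\lambda_v=\lambda_{c_v}$.

\paragraph{Truncated faces.}
Place $P_i$ in $S^2$, and regard the section of the unit ball by the plane $\lambda_i=h_i$ as a Klein model. The planes $\lambda_f=h_f$, for the vertices $c_f$ of $P_i$, cut off disjoint half-planes from it (ideal points when $r_f=0$). The planes spanned by the edges of $P_i$ meet it along the common perpendiculars of consecutive ones. Together these lines bound a convex polygon $\Pi_i$. This description also shows that any three or more disjoint disks orthogonal to a circle of radius less than $\pi/2$ define a decorated polygon.

The edge $e$ from $c_f$ to $c_g$ meets $C_i$ at two points $p_{e,f}\in D_f$ and $p_{e,g}\in D_g$. They are inverse to each other with respect to both $C_f$ and $C_g$, and they are the intersection points of $C_i$ with the next principal circle $C_j$. The polygon $\Pi_i$ lies in the convex hull of the points $p_{e,f}$.

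\paragraph{Interstices.}
At a corner of $P_i$, the two edges and the \emph{corner arc} of $C_i$ from $p_{e,f}$ to $p_{e',f}$ bound a curvilinear triangle. The triangles at $c_f$ form the interstice $I_f$. It has exterior angles $\theta_e$, and its sides are geodesic for the Poincar\'e metric of $D_f$. By Gauss--Bonnet its hyperbolic area is $L(f)$. Therefore
\begin{equation}\label{eq:face}
L(f)\geq0~,\quad\text{with equality if and only if } r_f=0~.
\end{equation}

\paragraph{Triangles of centers.}
Given $\theta\in(0,\pi)^E$ and $h\in[0,1)^V\times(-1,1]^F$, define the length $d_{vw}$ of an edge of $\Gamma^s$ by
\begin{equation}\label{eq:cos}
\cos d_{vw}=h_vh_w+s_vs_w\cos\theta_{vw}~.
\end{equation}
The resulting Gram matrix of each triangle is positive definite. So the triangle is realized in $S^2$, and this remains true whenever at most one of its three radii vanishes. Let $\alpha_v(\theta,h)$ be the sum of the angles at $v$. As $\cos d_{if}=h_ih_f$, it is a smooth function of $h$ even across $h_f=1$.

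For a pattern, the triangles have vertices $c_i,c_j,c_f$. Then $\alpha_i$ is the total turning of the normals of $\Pi_i$, so $\alpha_i=2\pi$. Let $\eta_{e,i}\in(-\pi/2,\pi/2)$ be the angle at $c_f$ from $e$ to $c_fc_i$, counted positively towards $P_i$. At $c_f$ the triangle has angle $\eta_{e,i}+\eta_{e,j}$, and $P_i$ has angle $\eta_{e,i}+\eta_{e',i}$. Thus
\begin{equation}\label{eq:main}
\alpha_v(\theta,h)=2\pi-\kappa_v\qquad(v\in W)~.
\end{equation}

Conversely, consider a solution of \eqref{eq:main} with $0<h_i<1$ and $-1<h_f\leq1$. The triangles around each $c_i$ close up in $S^2$. If the dual disks around each $c_i$ are disjoint, we get decorated polygons which fit together into a pattern. This is an open condition. It is automatic if all $r_f<\pi/2$, since each $D_f$ then misses the two great circles $c_ic_j$ which bound its sector at $c_i$. So a pattern is determined by $(\theta,h)$, and patterns form an open subset of the solutions of \eqref{eq:main}.

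\subsection{Global properties}

\begin{lemma}\label{lm:big}
In any pattern, if $r_f\geq\pi/2$, then the ball about $c_f$ of radius slightly larger than $r_f$ is an embedded cone.
\end{lemma}

\begin{proof}
The complement of such a ball in $S^2$ is convex. For each polygon at $c_f$ it contains the other vertices, hence the edges between them. So each polygon contains its whole sector of the ball.
\end{proof}

Define $G=\lambda_i/h_i$ on $P_i$. Then $G(c_f)=h_f$, so $G$ is continuous. The condition $\theta_e>0$ says exactly that $G$ has a convex break along $e$. Hence $G$ is convex.

\begin{lemma}\label{lm:global}
Consider a convex pattern, with metric $S$.
\begin{enumerate}
\item[(a)] The dual disks are pairwise disjoint, and each lies in a slightly larger ball which is an embedded cone. At most one has radius at least $\pi/2$. On $D_f$ we have $G\geq\cos(r_f-d(c_f,\cdot))$.
\item[(b)] The inclusion of $P_i$ extends to a map from $D_i$ to $S$ which is a local isometry on the interior. The image of the interior contains no point $c_g$.
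\item[(c)] $S$ is isometric to the surface glued from the triangles of centers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Follow a geodesic leaving $c_f$ into $P_i$. Its development enters $D_i$, where $\lambda_i/h_i>1$. So $\lambda_i/h_i=h_f\cos t+B\sin t$ along it, with $B>s_f$. By convexity $G>\cos(t-r_f)$ for $0<t<\pi$. If the geodesic reaches $c_g$ at time $\ell<\pi$, this gives $r_g<|\ell-r_f|$, and symmetrically $r_f<|\ell-r_g|$. Together these force $\ell>r_f+r_g$. With (F2), this shows that the disks are disjoint and that at most one is large. Applied to geodesic loops, it shows that those with $r_f<\pi/2$ are embedded, with room to spare. The remaining case is Lemma \ref{lm:big}.

(b) Use the exponential map at an interior point of $P_i\cap D_i$. Along its rays $G\geq\lambda_i/h_i>1$ inside $D_i$, while $G(c_g)\leq1$.

(c) Let $c_f$ be a vertex of $P_i$. The convex hull of $D_i\cup\{c_f\}$ is the union of $D_i$ and a sector of $D_f$. By (a) and (b) it is immersed in $S$ by the exponential map at $c_f$. Let $m$ be the midpoint of the common chord of $C_i$ and $C_j$. The triangle $c_ic_jc_f$ lies in the union of $c_fmc_i$ and $c_fmc_j$, each contained in such a hull, so it is immersed too. These immersions agree along common edges, since they all continue the inclusions of the polygons. By \eqref{eq:main} the resulting map to $S$ is a local isometry at the vertices as well. It is a covering of a sphere, hence an isometry.
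\end{proof}

\section{Necessary conditions}\label{se:nec}

Consider a convex pattern. Condition (1) of Theorem \ref{tm:main} follows from Gauss--Bonnet and (F2). For a single face, condition (2) is \eqref{eq:face}. Now let $A$ be an admissible set which meets $V$ and misses a face $f$. We prove that $L(A)>0$.

We may assume that $r_f>0$. Indeed $L(A)$ does not depend on $\kappa_f$. Proposition \ref{pr:rigid} below, whose proof does not use this section, allows us to increase $\kappa_f$ slightly while keeping the other data fixed.

\paragraph{One projection for each polygon.}
Let $\beta=\beta_{c_f}$ and $k_i=(h_i-\beta(c_i))/s_i$. We have $G\geq1$ on the image of $D_i$ and $G(c_f)<1$, so $k_i>0$. Develop a shortest geodesic from $c_i$ to $c_f$, and call its endpoint $N_i$. Stereographic projection from $N_i$ multiplies lengths by $(1-\lambda_{N_i})^{-1}$. It turns a circle $C_v$ into a Euclidean circle of curvature $(h_v-\lambda_{N_i}(c_v))/s_v$. In particular $C_i$ gets curvature $k_i$, and its Euclidean angle measure is
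$$d\mu_i=\frac{k_i\,ds}{1-\lambda_{N_i}}~.$$
By (F3), $\lambda_{N_i}\leq\beta$ along the radii of $D_i$ and along the edges of $\Gamma^s$ at $c_i$. We derive three estimates.

\paragraph{Arcs cut off by edges.}
For $e=ij$, consider the Euclidean triangle with two sides $1/k_i$ and $1/k_j$ enclosing the angle $\theta_e$. Let $\varphi_{e,i}$ and $\varphi_{e,j}$ be the angles opposite to $1/k_j$ and $1/k_i$, respectively. They are positive and their sum is $\pi-\theta_e$. In the projection from $N_i$, the circle $C_j$ has curvature at least $k_j$. So the arc of $C_i$ cut off by $e$ has $\mu_i$-measure at most $2\varphi_{e,i}$.

\paragraph{Corner arcs.}
We claim that, for $g\neq f$, the measures of the corner arcs at $g$ add up to at most $L(g)$. This is trivial if $r_g=0$. Otherwise let $u=\log(1-\beta)$, a Lipschitz function on $I_g$. Away from $c_g$ it is locally a minimum of functions $\log(1-\lambda_N)$, whose Laplacian is $-1$. So $\Delta u\leq-1$ in the sense of distributions. Let $\nu$ be the unit normal to $\partial I_g$ pointing into $I_g$. Gauss--Bonnet and the divergence theorem give
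$$L(g)=\int_{\partial I_g}\cot r_i\,ds-\area(I_g)\geq\int_{\partial I_g}(\cot r_i-\partial_\nu u)\,ds~.$$
Near all but finitely many points $x$ of a corner arc, $\beta$ is a single linear function $\lambda_N$. The integrand at $x$ is then
$$\frac{h_i-\lambda_N(c_i)}{s_i(1-\beta(x))}\geq\frac{k_i}{1-\lambda_{N_i}(x)}~,$$
because $\lambda_N(c_i)\leq\beta(c_i)$ and $\lambda_{N_i}(x)\leq\beta(x)$. The claim follows.

\paragraph{Exterior angles.}
Let $i\in A$. Each vertex $c_g$ of $P_i$ has $g\neq f$, so $\lambda_{N_i}(c_g)\leq\beta(c_g)<h_g$ by Lemma \ref{lm:global}. The dual disks of $P_i$ therefore project to bounded disks, whose Euclidean centers span a convex polygon. Its exterior angles are less than $\pi$ and add up to $2\pi$. Each is the $\mu_i$-measure of a corner arc plus half the measures of the two neighboring cut-off arcs.

\paragraph{Conclusion.}
Add these exterior angles over $i\in A\cap V$. Use the bound $\pi$ at the $n(A)$ corners whose face is not in $A$, and the first two estimates at the other corners:
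$$2\pi|A\cap V|\leq\pi n(A)+\sum_{g\in A\cap F}\Big(L(g)+\sum_{\substack{e\subset\partial g\\ e\text{ has an end in }A}}(\pi-\theta_e)\Big)~.$$
By the definition of $L$, the right side minus the left side is $L(A)$. The inequality is strict if $n(A)>0$. If $n(A)=0$, choose an edge $e=ij$ with $i\in A$ and $j\notin A$; it exists because the vertices of $f$ are not in $A$. For this edge we have replaced $\varphi_{e,i}$ by the larger number $\pi-\theta_e$. In both cases $L(A)>0$.

\section{Infinitesimal rigidity}

\begin{prop}\label{pr:rigid}
At a convex pattern, the differential of $h\mapsto\alpha(\theta,h)$ is invertible. All nearby data with $L(f)\geq0$ for every face $f$ are realized by exactly one nearby pattern.
\end{prop}

We fix a convex pattern throughout this section.

\subsection{Mixed areas}

For $x\in\R^W$ and a triangle $T$, let $X_T\in\R^3$ be the vector with $X_T\cdot c_v=x_v$ at the three vertices. For an edge $vw$, let $n_{vw}$ be its unit tangent at $c_v$ and $t_{vw}=c_v\times n_{vw}$. Develop the two adjacent triangles $T^\pm$ side by side, with $t_{vw}$ pointing into $T^+$, and set
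$$x_{vw}=X_{T^\pm}\cdot n_{vw}=\frac{x_w-x_v\cos d_{vw}}{\sin d_{vw}}~,\qquad X_{T^+}-X_{T^-}=\ell_{vw}(x)\,t_{vw}~.$$
Then $\ell_{vw}=\ell_{wv}$. The $x_{vw}$ and $\ell_{vw}(x)$ are the support numbers and signed side lengths of a polygon $\Pi_v(x)$ in a flat cone of angle $\alpha_v$. In particular $\Pi_i(h)=\Pi_i$. Define
$$a_v(x,y)=\frac12\sum_wx_{vw}\ell_{vw}(y)~,\qquad\vol(x,y,k)=\frac13\sum_vx_va_v(y,k)~.$$

On the circle of directions at $c_v$, the function $\hat x(n)=X_T\cdot n$ satisfies $\hat x''+\hat x=\sum_w\ell_{vw}(x)\delta_{n_{vw}}$. So $2a_v(x,y)=\int(\hat x\hat y-\hat x'\hat y')$, which is symmetric. Grouping the terms of $\vol$ by edges shows that it is symmetric in $x$ and $y$, hence in all three arguments. Since $\alpha_v\leq2\pi$, Fourier series show that the form $\int(\hat x^2-\hat x'^2)$ has only one positive direction, and its kernel consists of solutions of $\hat x''+\hat x=0$. This gives the next lemma.

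\begin{lemma}\label{lm:wirt}
If $a_v(y,y)>0$ and $a_v(x,y)=0$, then $a_v(x,x)\leq0$. Equality implies that $\ell_{vw}(x)=0$ for all $w$.
\end{lemma}

\begin{lemma}\label{lm:var}
With $\theta$ fixed, the variation $\delta h_v=s_v^2x_v$ produces $\delta\alpha_v=-2a_v(h,x)$.
\end{lemma}

\begin{proof}
The conformal vector field $z\mapsto X-(X\cdot z)z$ moves the circle $\lambda_c=h$ by $\delta c=h(X-(X\cdot c)c)$ and $\delta h=(1-h^2)X\cdot c$. It preserves intersection angles, so with $X=X_T$ it realizes the variation of the triangle $T$. The vector $n_{vw}$ then turns by
$$\delta n_{vw}\cdot t_{vw}=\frac{(\delta c_w-\cos d_{vw}\,\delta c_v)\cdot t_{vw}}{\sin d_{vw}}=h_{vw}\,X_T\cdot t_{vw}~.$$
Summing around $v$ gives $\delta\alpha_v=\sum_wh_{vw}(X_{T^-}-X_{T^+})\cdot t_{vw}=-2a_v(h,x)$.
\end{proof}

Let $e_f\in\R^W$ be the basis vector of a face $f$. Then
\begin{equation}\label{eq:support}
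h_{fi}=\frac{h_is_f^2}{\sin d_{if}}~,\qquad(e_f)_{fi}=-\frac{h_ih_f}{\sin d_{if}}~.
\end{equation}
Clearly $a_i(h,h)=\area(\Pi_i)>0$. If $r_f>0$, then $\Pi_f(h)$ has positive support numbers and side lengths, so $a_f(h,h)>0$. If $r_f=0$, the same holds for $\Pi_f(-e_f)$, because decreasing $h_f$ cuts a corner off each adjacent $\Pi_i$. So $a_f(e_f,e_f)>0$ in that case.

\subsection{The kernel}

The following lemma is proved in the next subsection. We write $1_F$ for the indicator function of $F$.

\begin{lemma}\label{lm:BM}
Suppose that $h_f<0$ for some face $f$, and let $h^\eps=h-\eps1_F$. For small $\eps>0$ the form $\vol(\cdot,\cdot,h^\eps)$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:rigid}]
Consider first a face $g$ with $r_g=0$. On the hyperplane $h_g=1$ we have $\alpha_g=\sum_{e\subset\partial g}\theta_e$ identically. The distance from $c_i$ to the line of the common chord of $C_i$ and $C_j$ does not depend on $h_g$, so neither does $\sin\eta_{e,i}\sin d_{ig}$. At $h_g=1$ this gives $\partial\eta_{e,i}/\partial h_g=\cot^2r_i\tan\eta_{e,i}$. Since $\eta_{e,i}+\eta_{e',i}>0$ at each corner, $\partial\alpha_g/\partial h_g>0$. So for nearby solutions of \eqref{eq:main}, $L(g)$ has the sign of $1-h_g$. The second assertion of the proposition therefore follows from the first and from Section \ref{ss:coord}.

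Let $\delta h$ be in the kernel of the differential. By the above, $\delta h_g=0$ whenever $r_g=0$. So we can write $\delta h_v=s_v^2x_v$, where $x_g$ is arbitrary for those faces. We choose it so that $a_g(x,e_g)=0$. Lemma \ref{lm:var} gives $a_v(h,x)=0$ for all $v$. By Lemma \ref{lm:wirt}, all the numbers $q_v=a_v(x,x)$ are non-positive. Moreover
\begin{equation}\label{eq:sum}
\sum_vh_vq_v=3\vol(h,x,x)=\sum_vx_va_v(h,x)=0~.
\end{equation}
If all $h_v\geq0$, it follows that $q_i=0$ for all $i\in V$.

Suppose instead that $h_f<0$. Since $\vol(x,\cdot,h)=0$, we have
$$\vol(x,x,h^\eps)=-\frac\eps3\sum_{g\in F}q_g~,\qquad\vol(x,e_f,h^\eps)=O(\eps)~.$$
By \eqref{eq:support}, $3\vol(e_f,e_f,h)=-h_fs_f^{-2}a_f(h,h)>0$. If some $q_g$ were negative, $\vol(\cdot,\cdot,h^\eps)$ would be positive definite on the plane spanned by $x$ and $e_f$, contradicting Lemma \ref{lm:BM}. So all $q_g$ vanish, and \eqref{eq:sum} again gives $q_i=0$ for all $i\in V$.

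Every edge of $\Gamma^s$ has an endpoint in $V$, so all $\ell_{vw}(x)$ vanish. The vectors $X_T$ thus agree across all edges. Near a cone point $c_g$ this vector is invariant under a non-trivial rotation, so it is parallel to $c_g$. By (F2), two cone points are joined by a geodesic of length in $(0,\pi)$. The vector is parallel to both ends of its development, so it is zero. Hence $x=0$.
\end{proof}

\subsection{A dual disk larger than a hemisphere}

Let $Y$ be the Euclidean cone over $S$. Extend $G$ and $\beta_g:=\beta_{c_g}$ homogeneously to convex functions on $Y$. The polygons $\Pi_i$ lie in the level set $G=1$. We first check that on these polygons the global functions $\beta_g$ give no unexpected constraint.

\begin{lemma}\label{lm:active}
Let $z\in\Pi_i$ and $\beta_g(z)\geq h_g$. Then, near $z$ in the cone over $P_i$, $\beta_g$ is the linear function $\lambda_g$ of a corner of $P_i$ at $g$. If $r_g>0$ this holds on a full neighborhood of $z$.
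\end{lemma}

\begin{proof}
If $r_g=0$ or $|z|=1$, then $z$ is the vertex $c_g$, and the statement is clear. Otherwise pull $\beta_g$ back to a convex function on the cone over $D_i$, and let $\lambda$ be a linear function supporting it at $z$. Since $z$ is in the convex hull of the points $p_{e,g'}$, one of them, say $p$, has $\beta_g(p)\geq\lambda(p)\geq h_g$. The dual disks are disjoint, so $p$ belongs to a corner at $g$.

For small $\tau>0$ let $J$ be the connected subset of $C_i$ where $\lambda>h_g-\tau$. Its image in $S$ lies in the embedded ball of Lemma \ref{lm:global}(a), where $\beta_g$ is locally linear. So $\beta_g$ is a single linear function near $J$. As $p\in J$, this is the function $\lambda_g$ of the corner. By convexity $\beta_g=\lambda_g$ on the cone over the convex hull of $J$, which is a neighborhood of $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:BM}]
By Lemma \ref{lm:global}, $h_v>0$ for $v\neq f$. For $\eps$ small and $y$ close to $h^\eps$, all the polygons $\Pi_v(y)$ have positive side lengths.

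\emph{Step 1: a family of convex bodies.} Let $\tau=\eps/4$ and
$$U=\{z\in Y:\ G(z)<1+\tau,\ \ \beta_g(z)<h_g^\eps+\tau\ \text{ for all }g\in F\}~.$$
Every geodesic with endpoints in $U$ stays in $U$. The set $U$ is bounded, because $\max(G,\beta_f)>0$ on $S$ by Lemma \ref{lm:global}(a). On the ray over $c_g$ we have $\beta_g(z)=|z|$ and $G(z)=h_g|z|$. So the compact set $\overline U\cap\{G\geq1-2\tau\}$ avoids all these rays.

For $z\in U$ let $\Psi(z,y)$ be the maximum of $-\tau$ and of the numbers $(\lambda_i(z)-y_i)/h_i$, where $i$ runs over the polygons whose cone is within a small fixed distance of $z$. Then $\Psi(z,h^\eps)=\max(-\tau,G(z)-1)$. For $y$ close to $h^\eps$, the affine terms matter only where $G>1-2\tau$. There at most two of them occur, and a term is strictly below the maximum where it enters or leaves the list. So $\Psi$ is locally a maximum of affine functions of $(z,y)$, hence jointly convex. Put
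$$K(y)=\{z\in U:\ \Psi(z,y)\leq0,\ \ \beta_g(z)\leq y_g\ \text{ for all }g\in F\}~.$$
These sets are compact. The point at time $t$ on a geodesic from $K(y)$ to $K(y')$ lies in $K((1-t)y+ty')$.

The space $Y$ is a 3-dimensional Alexandrov space of non-negative curvature. It therefore satisfies the Brunn--Minkowski inequality \cite{Pet,Stu}: if $K_t$ is the set of points at time $t$ on shortest geodesics from $K_0$ to $K_1$, then the volumes satisfy $|K_t|^{1/3}\geq(1-t)|K_0|^{1/3}+t|K_1|^{1/3}$. So $|K(y)|^{1/3}$ is concave.

\emph{Step 2: the faces.} The part of $K(h^\eps)\cap\{G=1\}$ over $P_i$ is contained in $\Pi_i(h^\eps)$, since $\beta_g\geq\lambda_g$ for each corner. By Lemma \ref{lm:active} and the compactness of $\Pi_i$, it equals $\Pi_i(h^\eps)$ when $\eps$ is small, and the only other constraints active on it are the linear ones defining its sides. So, for $y$ close to $h^\eps$, the body $K(y)$ has the face $\Pi_i(y)$, and $\partial|K|/\partial y_i=a_i(y,y)$.

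For $g\in F$, the coarea formula identifies $\partial|K|/\partial y_g$ with the area of $Z_g(y)=K(y)\cap\{\beta_g=y_g\}$. Suppose first that $y=h$ on $V$. Develop a point of $Z_g(y)$ along a shortest geodesic of $S$ from $c_g$, starting in $P_i$, say. Along it $G\geq\lambda_i/h_i$. So the developed point satisfies $\lambda_i\leq h_i$, and therefore lies in $\Pi_g(y)$. In particular
\begin{equation}\label{eq:base}
\area Z_f(y)\leq a_f(y,y)\qquad\text{if $y=h$ on $V$.}
\end{equation}

Now let $g\neq f$, and let $y$ be any vector close to $h^\eps$. The polygon $\Pi_g(y)$ is embedded in $Y$, in the cone over the embedded ball about $c_g$. Its boundary consists of sides of the faces $\Pi_i(y)$. Its chords are geodesics of $Y$ and cover it except for the apex, so $\Pi_g(y)\subset Z_g(y)$. We have just seen the reverse inclusion at $y=h^\eps$. For nearby $y$, the set $Z_g(y)$ lies in a small neighborhood of $\Pi_g(h^\eps)$, where the adjacent faces cut out exactly $\Pi_g(y)$. Thus $\partial|K|/\partial y_g=a_g(y,y)$.

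\emph{Step 3: the volume.} The polynomial $\vol(y,y,y)$ has partial derivatives $a_v(y,y)$. By Step 2, its difference with $|K(y)|$ depends only on $y_f$. Both are homogeneous of degree $3$, so
$$|K(y)|=\vol(y,y,y)+c\,|y_f|^3~.$$
Since $y_f<0$, \eqref{eq:base} gives $c\geq0$. The Hessian of $|K|$ has at most one positive eigenvalue, as $|K|$ is the cube of a positive concave function. Subtracting the non-negative Hessian of $c|y_f|^3$ preserves this property, and leaves $6\vol(\cdot,\cdot,y)$.
\end{proof}

\section{Compactness}

\subsection{Statement}

\begin{prop}\label{pr:compact}
Let $\sigma_n$ be patterns with incidence graph $\Gamma$, whose data converge to $(\theta,\kappa)\in(0,\pi)^E\times(-\infty,2\pi)^F$. Suppose that in the limit $0\leq\cA<2(2\pi-\kappa_f)$ for all $f$, and that one of the following holds:
\begin{enumerate}
\item[(i)] the $\sigma_n$ are convex, and the limit satisfies condition (2) of Theorem \ref{tm:main};
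\item[(ii)] $\cA<2\pi$, and the limit satisfies condition (2) of Theorem \ref{tm:exist}.
\end{enumerate}
Let $R_n$ be the largest radius in $\sigma_n$. Then $r_v/R_n$ is bounded away from $0$ for $v\in V$, and for every face $v$ with $L(v)>0$ in the limit. If $\cA=0$ then $R_n\to0$. If $\cA>0$, a subsequence of $(\sigma_n)$ converges to a pattern.
\end{prop}

In case (i) nothing is assumed about the sets which miss no face. The next lemma deals with them.

\begin{lemma}\label{lm:comb}
Let $\Sigma$ be the sphere, let $A$ be an admissible set which misses no face, and let $b=|F\setminus A|$. Then $L(A)\geq\kappa(A)-2\pi$. If $b\geq2$ then $L(A)\geq\kappa(A)+(b-2)\pi$.
\end{lemma}

\begin{proof}
We use \eqref{eq:L}, with $\chi(\Omega)=2-c$, where $c\geq1$ is the number of components of $\Sigma\setminus\Omega$. This gives the first bound. Among the faces not in $A$, let $b_0$ have all their vertices in $A$. Their centers are isolated points of $\Sigma\setminus\Omega$. Each of the other $b_1=b-b_0$ has vertices both in and outside $A$, so it contributes at least $1$ to $m(\Omega)$. Hence $m-2\chi\geq b_1+2b_0+2\min(b_1,1)-4$, which is at least $b-2$ when $b\geq2$.
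\end{proof}

\subsection{Collapsing circles}

We pass to subsequences freely. No dual radius tends to $\pi$, since Lemma \ref{lm:big} would then give $\cA\geq2(2\pi-\kappa_f)$.

Let $A$ be a connected component of $\{v:r_v/R_n\to0\}$. It is an admissible set. In each triangle $T$, the sum of the angles at the vertices in $A$ tends to $\theta_T(A)$. Indeed, if there is one such vertex, then at scale $R_n$ it tends to an intersection point of the two other circles. If there are two, the third angle and the area tend to $0$. If there are three, the area tends to $0$. By \eqref{eq:main}, $L(A)=0$ in the limit.

We claim that $A$ is a single face. In case (ii) this is immediate. In case (i), suppose it is not. Then $A$ misses no face, and Lemma \ref{lm:comb} applies. The limit satisfies $\kappa_f<\sum_{g\neq f}\kappa_g$ for all $f$, so at least three curvatures are positive. This rules out $b\geq2$. So $b\leq1$ and $\kappa(A)\leq2\pi$, whence $\sum_f\kappa_f<4\pi$ and $\cA>0$.

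The centers $c_v$, $v\in A$, are within distance $o(1)$ of each other. So the polytope given by (F1) is the convex hull of a cluster of diameter $o(1)$ and at most one other point $c_f$. Its area does not tend to $0$, so it does not collapse to a segment. Hence $c_f$ is present and tends to the antipode of the cluster. Each face of the polytope at $c_f$ then contains its whole sector of radius $\pi-o(1)$. This gives $\cA\geq2(2\pi-\kappa_f)$, a contradiction.

The claim gives the assertion on the ratios $r_v/R_n$. So the triangles do not degenerate at scale $R_n$. Their total area tends to $\cA$, hence $R_n\to0$ if and only if $\cA=0$.

\subsection{The limit pattern}

Let $\cA>0$. The radii converge, with $r_i\in(0,\pi/2]$ and $r_f\in[0,\pi)$ in the limit. Adjacent principal circles still cross transversally, so $p_{e,f}\neq p_{e,g}$. Two things remain to be checked.

\paragraph{The dual disks of each polygon stay disjoint.}
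It suffices to consider consecutive disks $D_f$ and $D_g$. Their boundaries belong to the pencil with limit points $p_{e,f}$ and $p_{e,g}$, and neither disk becomes the whole sphere. So they can meet in the limit only by becoming complementary. The next disk $D_{g'}$ is then squeezed to a point of $C_g$. The points $p_{e',g'}$ and $p_{e',g}$, being inverse with respect to $C_g$, both tend to that point. This is a contradiction.

\paragraph{The principal radii stay below $\pi/2$.}
In case (i) the metrics converge to the convex metric glued from the limit triangles. By Lemma \ref{lm:global}, $c_i$ is at distance at least $r_i$ from all cone points. So $r_i<\pi/2$ by (F1).

In case (ii), suppose that $r_i\to\pi/2$. The polygon $P_i$ contains $D_i$ minus the parts cut off by its edges. If a chord $p_{e,f}p_{e,g}$ has limit length less than $\pi$, then $\omega_{e,i}$ tends to $0$ or to $\pi$. As $\omega_{e,i}<\pi-\theta_e$, it tends to $0$, and so does the area cut off. The chords have positive limit lengths, and $P_i$ has perimeter at most $2\pi$ and at least three edges. So at most one chord has limit length $\pi$. If there is none, then $\cA\geq2\pi$. If $e=ij$ is such a chord, then $j\neq i$ and $r_j\to\pi/2$. The parts cut off by $e$ tend to lunes of total area $2(\pi-\theta_e)$, so $\cA\geq4\pi-2(\pi-\theta_e)$. Both possibilities contradict $\cA<2\pi$. This proves Proposition \ref{pr:compact}.

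\section{Proofs of the existence and uniqueness results}

\subsection{A path to Euclidean data}

Let $(\theta,\kappa)$ satisfy the conditions of Theorem \ref{tm:main} or of Theorem \ref{tm:exist}. Since $|E|>|V|$, we have $\sum_f\kappa_f<2\pi\chi(\Sigma)<2\pi|F|$. So we can choose $(\theta^1,\kappa^1)$ with
$$\max(\theta_e,\pi/2)<\theta^1_e<\pi~,\qquad\kappa_f<\kappa^1_f<2\pi~,\qquad\sum_f\kappa^1_f=2\pi\chi(\Sigma)~.$$
Let $(\theta^t,\kappa^t)$, $0\leq t\leq1$, be the segment from $(\theta,\kappa)$ to this point. The conditions of the theorem under consideration hold for all $t<1$, and $L(f)>0$ for all faces when $t>0$.

At $t=1$ we have $L(W)=0$, and $L(A)>0$ for every admissible set $A$. This follows from the monotonicity of $L$, except for sets which miss no face in the setting of Theorem \ref{tm:main}. If such a set contains no face, $L(A)>0$ is automatic. Otherwise apply Lemma \ref{lm:comb}: we have $\kappa^1(A)>0$, and $\kappa^1(A)>2\pi$ when $b\leq1$.

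\begin{lemma}\label{lm:end}
For $t<1$ close to $1$ there is exactly one pattern with data $(\theta^t,\kappa^t)$. It is a non-degenerate solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
We use Thurston's theorem (\cite[\S13.7]{Thu}, see also \cite{CL}). Its proof works one triangle at a time, so it allows loops and multiple edges. In our notation it says the following. Suppose that all intersection angles lie in $[\pi/2,\pi]$, that $L(W)=0$, and that $L(A)>0$ for $\emptyset\neq A\neq W$. Then there are Euclidean radii $\rho_v>0$ with angle sums $2\pi-\kappa_v$, unique up to scaling, and the differential of the angle sums has rank $|W|-1$. Let $\rho^1$ be these radii for $(\theta^1,\kappa^1)$, normalized by $\sum_v\rho_v=1$.

Write $r_v=\sqrt K\rho_v$ with $\sum_v\rho_v=1$. The $\alpha_v$ are then the angle sums for the radii $\rho_v$ in curvature $K$, so they are smooth functions of $(\theta,K,\rho)$ near $(\theta^1,0,\rho^1)$. At that point their derivatives in $\rho$ span the hyperplane $\sum_v\delta\alpha_v=0$. The derivative of $\sum_v\alpha_v$ in $K$ is the Euclidean area, which is positive. The implicit function theorem gives a unique nearby solution for $t$ close to $1$, and it is non-degenerate. For $t<1$ it has $K>0$ by Gauss--Bonnet. Its radii are small, so it is a pattern by Section \ref{ss:coord}.

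Conversely, take any patterns with data $(\theta^t,\kappa^t)$ and let $t\to1$. By Proposition \ref{pr:compact}, $K\to0$, and every limit point of $\rho$ is a positive Euclidean solution, hence equal to $\rho^1$. So these patterns are eventually the ones just constructed.
\end{proof}

\subsection{Counting patterns}

\paragraph{Proof of Theorem \ref{tm:main}.}
The conditions are necessary by Section \ref{se:nec}. Suppose that they hold. By Propositions \ref{pr:rigid} and \ref{pr:compact}, the number of patterns with data $(\theta^t,\kappa^t)$ is finite and locally constant on $[0,1)$. By Lemma \ref{lm:end} it equals $1$. The last assertion of the theorem is \eqref{eq:face}.

\paragraph{Proof of Theorem \ref{tm:exist}.}
Let $0<t_0<t_1<1$, with $t_1$ close to $1$. Consider the pairs $(t,h)$ with $t\in[t_0,t_1]$ which describe a pattern with data $(\theta^t,\kappa^t)$. They form a compact set by Proposition \ref{pr:compact}. All their radii are positive, so this set is also open in the zero set of $\alpha(\theta^t,h)-(2\pi-\kappa^t)$, by Section \ref{ss:coord}. The Brouwer degree of this map, on the slices of an isolating neighborhood, is therefore independent of $t$. It is $\pm1$ at $t_1$ by Lemma \ref{lm:end}, so there is a pattern at $t_0$. Letting $t_0\to0$ and applying Proposition \ref{pr:compact} once more gives a pattern with data $(\theta,\kappa)$.

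\section{End of the proofs, remarks}

\subsection{Failure of uniqueness}

We prove Theorem \ref{tm:counter} by perturbing patterns on the round sphere. We may assume that $\eps<1$.

\paragraph{Two balanced points.}
Use coordinates $(w,y)$ in the upper half-space model of $H^3$. Give the weight $m_0=-\eps$ to $w_0=\infty$, and the weight $m_k=1$ to each of the four points $w_k=\pm1\pm\mathrm{i}\zeta$, where $\zeta>0$ is small. The weighted sum of their Busemann functions is
$$B(w,y)=\sum_{k=1}^4\log\big(|w-w_k|^2+y^2\big)-(4-\eps)\log y~.$$
It tends to $+\infty$ at infinity. On the plane $\operatorname{Re}w=0$ it is bounded below independently of $\zeta$, whereas $B(\pm1,\zeta)=\eps\log\zeta+O(1)$. So for small $\zeta$ it has a minimum on each side of this plane.

The gradient of $B$ at $o\in H^3$ is $-\sum_km_kc_k(o)$, where $c_k(o)$ is the unit vector pointing towards $w_k$. The five points are not on a circle, so these vectors always span the tangent space. By Sard's theorem, after a small change of the weights the field $\sum_km_kc_k$ has two non-degenerate zeros $o_1\neq o_2$.

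\paragraph{Round patterns.}
Add further ideal points, of weight $0$, until the convex hull contains $o_1$ and $o_2$ in its interior. Replace all the points by very small disks. Their poles span a hyperideal polyhedron; let $\Gamma$ be its dual graph and $\theta$ its exterior dihedral angles. Seen from any point $o$ near $o_1$ or $o_2$, the circles form a pattern $h(o)$ on the round sphere, with data $(\theta,0)$ and with $0<h_v<1$. Let $c_v(o)$ be the centers. The field $\sum_fm_fc_f(o)$ is $C^1$-close to the previous one, so it still has two non-degenerate zeros. Since $h_v(o)$ is the hyperbolic tangent of the distance from $o$ to the plane bounded by $C_v$, the map $o\mapsto h(o)$ is an embedding.

\paragraph{The perturbation.}
At $h(o)$, the argument around \eqref{eq:sum} shows that the kernel of the symmetric map $x\mapsto\delta\alpha$ consists of the vectors $x_v=X\cdot c_v(o)$, $X\in\R^3$. So the kernel is the tangent space to the family $h(o)$, and the image is its orthogonal complement. For small $t$ we can therefore solve
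$$\alpha_v(\theta,h)=2\pi-tm_v+\Lambda\cdot c_v(o)\qquad(v\in W)~,$$
where $m_v=0$ on $V$, for $h$ in a transversal through $h(o)$ and $\Lambda=\Lambda(o,t)\in\R^3$. We have $\Lambda(o,0)=0$. Differentiating in $t$ and pairing with the kernel gives
$$\lim_{t\to0}\frac{\Lambda(o,t)}t=\Big(\sum_vc_vc_v^{\,T}\Big)^{-1}\sum_fm_fc_f(o)~,$$
in the $C^1$ topology. So for small $t>0$ the map $\Lambda(\cdot,t)$ vanishes near both $o_1$ and $o_2$. By Section \ref{ss:coord} we get two different patterns with data $(\theta,tm)$.

Condition (1) of Theorem \ref{tm:main} and the bound on the negative curvature hold by the choice of the weights. The argument of Section \ref{se:nec} applies to the round pattern, with a single stereographic projection. It shows that all the inequalities of condition (2) are strict at $\kappa=0$, so they persist for small $t$. This proves Theorem \ref{tm:counter}.

\subsection{Remaining questions}

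\paragraph{Two cone points.}
Among metrics with $\kappa\geq0$, Theorem \ref{tm:main} leaves out the round sphere, which is treated in \cite{BB}, and the spheres with exactly two cone points. The latter have a one-parameter group of conformal dilations, so uniqueness could hold only modulo this group. We have not treated that case.

\paragraph{Negative curvatures.}
We have shown only that the conditions of Theorem \ref{tm:exist} are sufficient. The exact set of realizable data is unknown when some curvatures are negative, and Theorem \ref{tm:counter} shows that the data no longer parametrize the patterns there.

\end{document}
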